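\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\Q{\mathbb{Q}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\Zp{\mathbb{Z}_p}
\def\Cp{\mathbb{C}_p}
\def\X{\mathcal{X}}
\def\ab{\mathrm{ab}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\ }
\newcommand{\eop}{\hfill$\Box$\par\bigskip}

\title{On tame ramification in free pro-$p$ extensions of the cyclotomic $\mathbb{Z}_p$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23, Secondary 11R32, 11J81, 20E18}

\begin{document}

\begin{abstract}
Let $k_\infty$ be the cyclotomic $\Zp$-extension of a totally real field $k$, and
$N/k_\infty$ a finitely ramified extension whose Galois group is a non-abelian free
pro-$p$ group. We prove that if a prime not above $p$ ramifies in $N/k_\infty$, then
every prime above $p$ ramifies. Consequently, for a finite set $S$ of primes not above
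$p$, the Galois group of the maximal $S$-ramified pro-$p$ extension of $k_\infty$ is
never a non-abelian free pro-$p$ group once a prime of $S$ actually ramifies. This
answers a question of Itoh for every totally real field and every $p$, apart from the
case in which it is the non-freeness conjecture for unramified extensions. Under the
weak $p$-adic Schanuel conjecture, we obtain the same answer for all number fields.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime number $p$. For a number field $k$, we write $k_\infty$ for its cyclotomic
$\Zp$-extension. Given a finite set $S$ of finite primes of $k$, let $\X_S(k_\infty)$ be
the Galois group of the maximal pro-$p$ extension of $k_\infty$ which is unramified
outside $S$ (in particular, at the infinite primes). A finite prime which does not lie
above $p$ will be called a \textit{tame prime}.

If all primes above $p$ are allowed to ramify, this group is as simple as the
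fundamental group of an affine curve.

\head{Theorem A}(Iwasawa \cite{Iwa}; see also \cite[Chapter XI, \S3]{NSW}).
{\itshape
Let $p$ be odd and $k$ totally real. Suppose that $S$ contains all primes above $p$, and
that the cyclotomic $\mu$-invariant of $k(\mu_p)$ vanishes. Then $\X_S(k_\infty)$ is a
free pro-$p$ group.
}

\par\bigskip

At the other extreme, the non-freeness conjecture of Ozaki's non-abelian Iwasawa theory
\cite{Oza} predicts that $\X_\emptyset(k_\infty)$ is never a non-abelian free pro-$p$
group. For results on it, see Fujii \cite{Fuj}, Itoh \cite{It2} and Yanagisawa
\cite{Yan}. In \cite{It2}, Itoh asked whether $\X_S(k_\infty)$ can be a non-abelian
free pro-$p$ group when $S$ is a set of tame primes, and studied the case
$S\neq\emptyset$ for totally real fields under additional hypotheses.

For totally real $k$, the two questions are of a different nature. Greenberg's
conjecture \cite{Gre} says that $\X_\emptyset(k_\infty)^{\ab}$ is finite, and this
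excludes freeness at once. In contrast, the rank formulas of Itoh--Mizusawa--Ozaki
\cite{IMO} and Itoh \cite{It1} show that $\X_S(k_\infty)^{\ab}$ has arbitrarily large
$\Zp$-rank as $S$ varies, even for $k=\Q$.

Our main result concerns all free quotients of $\X_S(k_\infty)$. It needs no assumption
on $p$, on class groups, or on Iwasawa invariants.

\head{Theorem 1.1.}
{\itshape
Let $k$ be a totally real field. Let $N/k_\infty$ be a Galois extension in which only
finitely many primes ramify, and whose Galois group is a non-abelian free pro-$p$ group.
If some tame prime ramifies in $N/k_\infty$, then every prime of $k_\infty$ above $p$
ramifies in $N/k_\infty$.
}

\par\bigskip

The field $N$ need not be Galois over $k$. The word ``non-abelian'' cannot be omitted
(Example 6.3). We put $\lambda(k)=\mathrm{rank}_{\Zp}\X_\emptyset(k_\infty)^{\ab}$.

\head{Corollary 1.2.}
{\itshape
Let $k$ be a totally real field, and $S$ a finite set of tame primes.

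{\upshape(1)} If $\X_S(k_\infty)\neq\X_\emptyset(k_\infty)$, that is, if some prime
above $S$ ramifies, then $\X_S(k_\infty)$ is not a non-abelian free pro-$p$ group.

{\upshape(2)} If $\lambda(k)\leq 1$ (for instance, if Greenberg's conjecture holds for
$k$ and $p$), then $\X_S(k_\infty)$ has no non-abelian free pro-$p$ quotient.
}

\par\bigskip

Thus the answer to Itoh's question is negative whenever it differs from the question for
$S=\emptyset$. We do not prove the conjecture for $S=\emptyset$. Theorem 1.1 also yields
a converse of Theorem A (Corollary 6.2).

For other base fields, we need the algebraic independence of $p$-adic logarithms of
algebraic numbers (the weak $p$-adic Schanuel conjecture, stated in section 5). According
to Shimizu \cite{Shi}, a proof of it has been announced by OpenAI. We keep it as a
hypothesis, and Theorem 1.1 does not depend on it.

\head{Theorem 1.3.}
{\itshape
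Assume the weak $p$-adic Schanuel conjecture. Let $k$ be any number field, and
$N/k_\infty$ a finitely ramified Galois extension whose Galois group is a non-abelian free
pro-$p$ group. If some tame prime ramifies in $N/k_\infty$, then so does some prime above
$p$. Hence Corollary 1.2 holds for every number field.
}

\par\bigskip

As in \cite{IMO} and \cite[sections 3 and 4]{It1}, we study tame inertia by means of
Kummer extensions generated by roots of $S$-units and $p$-units, and of the $p$-adic
logarithms of these generators. For abelian fields and one rational prime, the theorem of
Baker--Brumer suffices. The fields inside $N$ are not abelian, and the linear relations
which occur have unknown $p$-adic coefficients. The point is that a free group has many
characters. It provides relations with a bounded number of terms and an unbounded number
of independent conjugates, and a theorem of Roy forbids this.

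Section 2 collects the facts that we need on logarithms and on free pro-$p$ groups.
Section 3 contains the arithmetic part of the argument. Theorems 1.1 and 1.3 are proved in
sections 4 and 5, respectively. In section 6, we return to $\X_S(k_\infty)$, treat
Demushkin and residually free quotients as well, and give an example.

\section{Preliminaries}

We write $G_F$ for the absolute Galois group of a field $F\subset\Qbar$, and
$\kappa:G_\Q\to\Zp^\times$ for the cyclotomic character. Homomorphisms of profinite
groups are continuous, and subgroups are closed. The letter $J$ denotes an arbitrary
complex conjugation in $G_\Q$.

Fix an embedding $\Qbar\subset\Cp$, and normalize $\log_p$ by $\log_p p=0$. We let $G_\Q$
act on $\Cp\otimes_{\mathbb{Z}}\Qbar^\times$ through the second factor only, and define a
$\Cp$-linear map
\[ \ell:\Cp\otimes_{\mathbb{Z}}\Qbar^\times\to\Cp,\qquad
\ell(a\otimes\alpha)=a\log_p\alpha. \]
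We put $\mathcal{L}=\ell(\Qbar\otimes\Qbar^\times)$. The kernel of $\log_p$ on
$\Q\otimes\Qbar^\times$ is spanned by $1\otimes p$, so the theorem of Baker--Brumer takes
the following form.

\head{Theorem B}(Brumer \cite{Bru}).
{\itshape
The kernel of $\ell$ on $\Qbar\otimes\Qbar^\times$ is the line spanned by $1\otimes p$.
}

\par\bigskip

The next result is the case of a hyperplane in a theorem of Roy. The version with rational
coefficients goes back to Waldschmidt \cite{Wal} and Emsalem \cite{Ems}.

\head{Theorem C}(Roy \cite[Theorems 4 and 5]{Roy}).
{\itshape
Let $a_1,\ldots,a_m\in\Cp$ be linearly independent over $\Qbar$. Then the $\Qbar$-vector
space
\[ \{(z_1,\ldots,z_m)\in\mathcal{L}^m \;|\; a_1z_1+\cdots+a_mz_m=0\} \]
has dimension at most $m(m-1)$.
}

\par\bigskip

We also need two lemmas on free pro-$p$ groups. The first is a special case of the pro-$p$
version of M.~Hall's theorem (see Lubotzky \cite{Lub}).

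\head{Lemma 2.1.}
{\itshape
Let $\mathcal{F}$ be a non-abelian free pro-$p$ group of finite rank, and
$1\neq x\in\mathcal{F}$. Then there are conjugates $x_1,x_2$ of $x$ and an open subgroup
$U$ containing them, such that the images of $x_1,x_2$ in $U^{\ab}$ are linearly
independent over $\Zp$.
}

\head{Proof.}
Since $\mathcal{F}$ has no non-trivial abelian normal subgroup, some two conjugates
$x_1,x_2$ of $x$ do not commute. The subgroup $H$ which they generate is not procyclic, so
they form a basis of its Frattini quotient $H/\Phi(H)$. This finite group is the projective
limit of the groups $U/\Phi(U)$, where $U$ runs over the open subgroups containing $H$.
Hence it injects into one of them. For this $U$, the elements $x_1,x_2$ are part of a basis
of the free $\Zp$-module $U^{\ab}$.
\eop

\noindent\textbf{Lemma 2.2.}
{\itshape
Let $U$ be a free pro-$p$ group of finite rank, $\theta:U\to\Zp$ a homomorphism, and
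$x\in\ker\theta$ an element with non-zero image in $U^{\ab}$. For
$\zeta\in\mu_{p^\infty}$, put $\chi=\zeta^\theta$. Then, for all but finitely many
$\zeta$, there is a homomorphism $\psi:\ker\chi\to\Q_p(\zeta)$ such that $\psi(x)\neq0$
and
\[ \psi(uhu^{-1})=\chi(u)\psi(h)\qquad(u\in U,\ h\in\ker\chi). \]
}

\noindent\textbf{Proof.}
Choose a homomorphism $\phi:U\to\Zp$ with $\phi(x)\neq0$. Let $a\in\Zp$ act on $\Zp[[X]]$
as multiplication by $(1+X)^a$. Setting $X=0$ defines a surjection of pro-$p$ groups
$\Zp[[X]]\rtimes\Zp\to\Zp\times\Zp$. As $U$ is free, $(\phi,\theta)$ lifts along it. We
obtain a continuous map $u\mapsto c_u\in\Zp[[X]]$ with
\[ c_{uv}=c_u+(1+X)^{\theta(u)}c_v,\qquad c_u(0)=\phi(u). \]
The power series $c_x$ is not zero. By the Weierstrass preparation theorem,
$c_x(\zeta-1)\neq0$ for all but finitely many $\zeta$. The map $u\mapsto c_u(\zeta-1)$ is a
$1$-cocycle for $\chi$, and its restriction to $\ker\chi$ is the required $\psi$.
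\eop

\section{Kummer generators of tamely ramified homomorphisms}

Throughout this section, $T$ is a finite set of rational primes containing $p$.

\head{Definition.}
A number field $K$ is \textit{admissible} if it is Galois over $\Q$, contains $\mu_{2p}$,
and has the property that each of its primes above $T$ has only one prime of $K_\infty$
above it. In this case, $t(K)$ denotes the number of primes of $K$ above $T$.

\par\bigskip

Finite primes are finitely decomposed in the cyclotomic $\Zp$-extension, so every number
field lies in an admissible one. Let $K$ be admissible. Then $K_\infty=K(\mu_{p^\infty})$,
and $\Gal(K_\infty/\Q)$ embeds into $\Gal(K/\Q)\times\Zp^\times$. Therefore
$\Gamma_K=\Gal(K_\infty/K)$ is \textit{central} in $\Gal(K_\infty/\Q)$. We use the
following notation:

\begin{itemize}
\item For a homomorphism $f$ from $G_{K_\infty}$ to an abelian group and $g\in G_\Q$, we
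put $f^g(h)=f(ghg^{-1})$. This depends only on the image of $g$ in $\Gal(K_\infty/\Q)$.
\item $n(f)$ is the number of distinct $f^\gamma$ with $\gamma\in\Gamma_K$.
\item $f$ is called \textit{real} if $f^J=f$ for every complex conjugation $J$.
\item For $g\in G_\Q$, $\mathfrak{P}_g$ is the prime of $\Qbar$ defined by the embedding
$\alpha\mapsto g\alpha\in\Cp$.
\end{itemize}

Note that the primes $\mathfrak{P}_g$ with $g\in G_K$ all lie above the same prime of $K$,
and hence above the same prime of $K_\infty$.

\head{Lemma 3.1.}
{\itshape
Let $K$ be admissible, and $\theta:G_{K_\infty}\to\Zp$ a homomorphism which is ramified at
a tame prime above $T$. Then $n(\zeta^\theta)$ tends to infinity with the order of
$\zeta\in\mu_{p^\infty}$.
}

\head{Proof.}
Take $\tau$ in the inertia group of a tame prime $\mathfrak{Q}$ of $\Qbar$ above $T$ such
that $a=\theta(\tau)\neq0$. By admissibility, each $\gamma\in\Gamma_K$ lifts to the
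decomposition group of $\mathfrak{Q}$. The latter acts on the maximal pro-$p$ quotient of
the inertia group through $\kappa$. Hence
$(\zeta^\theta)^\gamma(\tau)=\zeta^{a\kappa(\gamma)}$. If $\kappa(\Gamma_K)=1+p^e\Zp$, the
number of these values equals the order of $\zeta^{ap^e}$.
\eop

We shall consider quadruples $(K,L,\chi,\psi)$ with the following property.

\head{(H)}
$K\subset L$ are admissible fields, and $\chi:G_{K_\infty}\to\Qbar^\times$ is a character
which is trivial on $G_{L_\infty}$. The map $\psi:G_{L_\infty}\to E$ is a homomorphism to
the additive group of a finite extension $E\subset\Cp$ of $\Q_p$ containing the values of
$\chi$. It is unramified outside $T$, is ramified at some tame prime, and satisfies
$\psi^g=\chi(g)\psi$ for all $g\in G_{K_\infty}$.

\par\bigskip

Let $O_{L,T}^\times$ be the group of elements of $L^\times$ which are units outside $T$.

\head{Lemma 3.2.}
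{\itshape
Assume {\upshape(H)}. Let $\Sigma$ be a subset of $G_\Q$ such that $\psi$ is unramified at
$\mathfrak{P}_g$ for every $g\in\Sigma$. Then there is a non-zero element
$y\in\Cp\otimes O_{L,T}^\times$ with the following properties.

{\upshape(1)} $gy=\chi(g)^{-1}y$ for all $g\in G_{K_\infty}$.

{\upshape(2)} $\ell(gy)=0$ for all $g\in\Sigma$.

{\upshape(3)} If $\psi$ is real, then $Jy=-y$ for all $J$.
}

\head{Proof.}
We first replace $\psi$ by an eigenvector for $\Gamma_L$. Let $\mathfrak{X}$ be the Galois
group of the maximal abelian pro-$p$ extension of $L_\infty$ unramified outside $T$. It is
finitely generated over $\Lambda=\Zp[[\Gamma_L]]$. Let
$R\subset E\otimes_{\Zp}\mathfrak{X}$ be the sum of the following subspaces:
\begin{itemize}
\item the images of the operators $g-\chi(g)$, for $g\in G_{K_\infty}$,
\item the spans of the inertia groups of the primes below $\mathfrak{P}_g$, for
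$g\in\Sigma$,
\item the images of the operators $J-1$, in the case that $\psi$ is real.
\end{itemize}
Each of them is a $\Lambda$-submodule, because $\Gamma_L$ is central in $\Gal(L_\infty/\Q)$
and fixes all primes of $L_\infty$ above $T$. Thus $Z=(E\otimes\mathfrak{X})/R$ is a
finitely generated module over the noetherian ring $E\otimes\Lambda$, and $\psi$ factors
through $Z$.

Let $\gamma$ be a topological generator of $\Gamma_L$. By (H), the inertia group of some
tame prime has non-zero image in $Z$, and $\gamma$ acts on this image as $\kappa(\gamma)$.
So $\gamma-\kappa(\gamma)$ is not injective on $Z$. As $Z$ is noetherian, it is not
surjective either. Choose a non-zero $E$-linear form on its cokernel. We get a non-zero
homomorphism $\psi':\mathfrak{X}\to E$ whose linear extension kills $R$, and which
satisfies
\[ \psi'(\gamma z)=\kappa(\gamma)\psi'(z)\qquad(z\in\mathfrak{X}). \]
It is continuous, since $\mathfrak{X}/(\gamma-\kappa(\gamma))\mathfrak{X}$ is finitely
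generated over $\Zp$.

Fix a basis of $\Zp(1)$, and let $G_T(L)$ be the Galois group of the maximal extension of
$L$ unramified outside $T$. All the groups $H^i(\Gamma_L,E(1))$ vanish. By Kummer theory,
the finiteness of the class group and the inflation-restriction sequence, we have
\[ E\otimes O_{L,T}^\times\cong H^1(G_T(L),E(1))\cong
\Hom_{\Gamma_L}(\mathfrak{X},E(1)). \]
Write this isomorphism as $y\mapsto\psi_y$, and let $y$ be the element with
$\psi_y=\psi'$. The Kummer pairing satisfies $\psi_{gy}(gz)=\kappa(g)\psi_y(z)$ for
$g\in G_\Q$. Since $\kappa$ is trivial on $G_{K_\infty}$ and $\kappa(J)=-1$, properties (1)
and (3) follow from $\psi'(R)=0$.

Let $g\in\Sigma$, and let $u$ be the prime of $L_\infty$ (and of $L$) below
$\mathfrak{P}_g$. The homomorphism $\psi'$ kills the inertia group of $u$, and $\gamma$
acts trivially on the decomposition group of $u$ modulo inertia. As $\kappa(\gamma)\neq1$,
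$\psi'$ kills the whole decomposition group. The restriction map
$H^1(L_u,E(1))\to H^1(L_{\infty,u},E(1))$ is injective, because its kernel is
$H^1(\Gamma_L,E(1))$. Hence $y$ has trivial image in
$H^1(L_u,E(1))=E\otimes_{\Zp}\widehat{L_u^\times}$, where the hat denotes the pro-$p$
completion. The map $\alpha\mapsto\log_p(g\alpha)$ extends to a $\Zp$-linear map on
$\widehat{L_u^\times}$, and (2) follows.
\eop

In the next proposition, it is essential that the bound depends only on $K$, and not on
$L$.

\head{Proposition 3.3.}
{\itshape
Assume {\upshape(H)}, and put $t=t(K)$. If $\psi$ is real and is unramified at
$\mathfrak{P}_g$ for every $g\in G_K$, then $n(\chi)\leq t(t-1)$.
}

\head{Proof.}
Let $W$ be the subspace of $\Qbar\otimes O_{L,T}^\times$ on which every complex conjugation
acts as $-1$. It is stable under $G_\Q$, and $\ell$ is injective on it by Theorem B.
Moreover, $W\cap(\Qbar\otimes O_L^\times)=0$. Indeed, this intersection is defined over
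$\Q$, and a unit all of whose complex absolute values are $1$ is a root of unity. Put
\[ Y=\{\eta\in W \;|\; g\eta=\chi(g)^{-1}\eta\ \mbox{ for all } g\in G_{K_\infty}\}. \]
Above each of the $t$ primes of $K_\infty$ over $T$, choose one valuation of $\Qbar$, and
extend it linearly to $Y$. If these $t$ linear forms vanish at $\eta\in Y$, then so do all
their $G_{K_\infty}$-conjugates. In that case $\eta\in\Qbar\otimes O_L^\times$, and so
$\eta=0$. Hence $\dim_{\Qbar}Y\leq t$.

Lemma 3.2 with $\Sigma=G_K$ gives a non-zero $y\in\Cp\otimes_{\Qbar}Y$. Write
\[ y=a_1\eta_1+\cdots+a_m\eta_m\qquad(a_j\in\Cp,\ \eta_j\in Y) \]
with $m$ minimal. Then both the $a_j$ and the $\eta_j$ are linearly independent over
$\Qbar$, and $1\leq m\leq t$. By Lemma 3.2 (2), all the vectors
\[ z_g=(\ell(g\eta_1),\ldots,\ell(g\eta_m))\qquad(g\in G_K) \]
belong to the space considered in Theorem C.

Put $n=n(\chi)$. We can choose $g_1,\ldots,g_n\in G_K$ so that $G_{K_\infty}$ acts on the
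non-zero vectors $g_1\eta_1,\ldots,g_n\eta_1$ through distinct characters. These vectors
are then linearly independent. Since $\ell$ is injective on $W$, the first coordinates of
$z_{g_1},\ldots,z_{g_n}$ are linearly independent over $\Qbar$. Theorem C now gives
$n\leq m(m-1)\leq t(t-1)$.
\eop

\section{Proof of Theorem 1.1}

Until the last paragraph of this section, $k$ is an arbitrary number field. Let
$N/k_\infty$ be a finitely ramified Galois extension with non-abelian free pro-$p$ Galois
group $\mathcal{F}$, in which some tame prime ramifies. Take a non-trivial element
$x\in\mathcal{F}$ of the inertia group of such a prime.

Killing all but finitely many elements of a basis, we find a non-abelian free quotient of
$\mathcal{F}$ of finite rank in which $x$ survives. It is enough to prove Theorems 1.1 and
1.3 for the corresponding subfield of $N$. So we suppose that $\mathcal{F}$ has finite
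rank. We fix the following notation:

\begin{itemize}
\item $\pi:G_{k_\infty}\to\mathcal{F}$ is the restriction map,
\item $T$ consists of $p$ and the rational primes below those ramified in $N/k_\infty$,
\item $x_1,x_2$ and $U$ are given by Lemma 2.1,
\item $U_K=\pi(G_{K_\infty})$ for an admissible field $K\supset k$.
\end{itemize}

An admissible field $K\supset k$ will be called \textit{large} if $U_K\subset U$. Such
fields exist, and an admissible field containing a large one is large. The group $U_K$ is
open in $\mathcal{F}$, and hence is free of finite rank. We regard homomorphisms on $U_K$
as homomorphisms on $G_{K_\infty}$.

Let $K$ be large. Lift $x_1$ and $x_2$ to inertia groups in $G_{k_\infty}$, and take
suitable powers. We obtain elements $\tau_1,\tau_2\in G_{K_\infty}$ which lie in inertia
groups of tame primes above $T$. Their images in $U^{\ab}$, and hence also in $U_K^{\ab}$,
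are linearly independent. We say that $\theta\in\Hom(U_K,\Zp)$ is \textit{separating} if
exactly one of $\theta(\tau_1)$, $\theta(\tau_2)$ is zero.

\head{Lemma 4.1.}
{\itshape
Let $K$ be large.

{\upshape(1)} The separating homomorphisms span $\Hom(U_K,\Q_p)$.

{\upshape(2)} Let $\theta$ be separating, and $B$ a positive integer. If
$\zeta\in\mu_{p^\infty}$ has sufficiently high order, then $\chi=\zeta^\theta$ satisfies
$n(\chi)>B$, and there are a large field $L\supset K$ and a homomorphism $\psi$ on $U_L$
such that $(K,L,\chi,\psi)$ satisfies {\upshape(H)}.
}

\head{Proof.}
(1) The conditions $\theta(\tau_1)=0$ and $\theta(\tau_2)=0$ define two distinct
hyperplanes. Each of them is spanned by its elements outside the other, and their sum is
the whole space.

(2) By symmetry, we may suppose that $\theta(\tau_1)=0\neq\theta(\tau_2)$. The inequality
$n(\chi)>B$ follows from Lemma 3.1. Apply Lemma 2.2 to $U_K$, $\theta$ and $\pi(\tau_1)$.
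Choose an admissible field $L\supset K$ such that $\chi$ is trivial on $G_{L_\infty}$, and
restrict the resulting homomorphism $\psi$ to $U_L$. Some positive power of $\tau_1$ lies
in $G_{L_\infty}$, and $\psi$ does not vanish on it. Thus $\psi$ is ramified at a tame
prime. It is unramified outside $T$ because it factors through $\pi$, and the relation
$\psi^g=\chi(g)\psi$ is the one given in Lemma 2.2.
\eop

\noindent\textbf{Proposition 4.2.}
{\itshape
Suppose that, for every large field $K$, all elements of $\Hom(U_K,\Zp)$ are real. Then
every prime of $k_\infty$ above $p$ ramifies in $N/k_\infty$.
}

\head{Proof.}
Suppose that a prime $\mathfrak{p}$ of $k_\infty$ above $p$ is unramified. Choose the
embedding $\Qbar\subset\Cp$ so that it induces $\mathfrak{p}$. Fix a large field $K$ and a
separating $\theta$, and put $t=t(K)$. Let $(K,L,\chi,\psi)$ be given by Lemma 4.1 (2) with
$B=t(t-1)$.

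The homomorphism $\psi$ is a linear combination of elements of $\Hom(U_L,\Zp)$, so it is
real. For $g\in G_K$, the prime $\mathfrak{P}_g$ lies above $\mathfrak{p}$, so $\psi$ is
unramified at $\mathfrak{P}_g$. Proposition 3.3 gives $n(\chi)\leq B$, contrary to the
choice of $\chi$.
\eop

Now let $k$ be totally real. Since $\mathcal{F}$ is torsion-free, $N$ is totally real as
well. Every complex conjugation $J$ therefore acts trivially on $N$, and
$\pi(JhJ^{-1})=\pi(h)$ for every large $K$ and every $h\in G_{K_\infty}$. The hypothesis of
Proposition 4.2 is satisfied, and Theorem 1.1 follows.
\eop

\section{Generalization to arbitrary number fields}

In this section, we assume the following statement (see \cite[Conjecture 3.1]{Shi}).

\head{Weak $p$-adic Schanuel conjecture.}
{\itshape
Let $\alpha_1,\ldots,\alpha_m\in\Qbar^\times$. If $\log_p\alpha_1,\ldots,\log_p\alpha_m$
are linearly independent over $\Q$, then they are algebraically independent.
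}

\par\bigskip

It implies that elements of $\mathcal{L}$ which are linearly independent over $\Qbar$ are
algebraically independent, since they are independent linear forms in algebraically
independent numbers. The way in which this is applied to an isotypic component below is
well known (see Jaulent \cite{Jau}).

\head{Proposition 5.1.}
{\itshape
Assume {\upshape(H)}. If $\psi$ is unramified at all primes above $p$ and
$n(\chi)\geq2t(K)$, then $\chi$ is real.
}

\head{Proof.}
Put $M=\Qbar\otimes O_{L,T}^\times$ and
\[ \mathcal{N}=\{y\in\Cp\otimes_{\Qbar}M \;|\; \ell(gy)=0\ \mbox{ for all } g\in G_\Q\}. \]
This is a representation of $\Gal(L/\Q)$. By Lemma 3.2 with $\Sigma=G_\Q$, it contains
$\Cp\otimes V$ for some irreducible $\Qbar$-representation $V$ whose restriction to
$G_{K_\infty}$ contains $\chi^{-1}$. As $\chi\neq1$, $V$ is not trivial.

Let $v_1,\ldots,v_d$ be a basis of $V$, and $f_1,\ldots,f_h$ a basis of
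$\Hom_{G_\Q}(V,M)$. The elements $f_j(v_i)$ form a basis of the $V$-isotypic component of
$M$, and $\ell$ is injective on this component by Theorem B. So the entries of the
$d\times h$ matrix $(\ell(f_j(v_i)))$ are algebraically independent, and its rank is
$\min(d,h)$. On the other hand, an embedding of $\Cp\otimes V$ into $\mathcal{N}$ is a
non-zero $\Cp$-linear combination of the $f_j$, and it gives a linear relation among the
columns. Hence $h>d$.

Let $D_q\subset G_\Q$ be a decomposition group of $q$. By the theorem of
Dirichlet--Herbrand, $h=\dim V^{J=1}+\sum_{q\in T}\dim V^{D_q}$. Therefore, for every $J$,
\begin{equation}\label{ineq}
\dim V^{J=-1}<\sum_{q\in T}\dim V^{D_q}.
\end{equation}

Let $\mathcal{O}$ be the $G_\Q$-orbit of $\chi^{-1}$. Since $G_{K_\infty}$ is normal in
$G_\Q$, $V$ is the direct sum of the eigenspaces for the characters in $\mathcal{O}$. These
are permuted by $G_\Q$ and have a common dimension $e$. The number of $D_q$-orbits in
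$\mathcal{O}$ is at most $[G_\Q:D_qG_{K_\infty}]$, which is the number of primes of
$K_\infty$ above $q$. Each orbit contributes at most $e$ to $\dim V^{D_q}$. So the right
side of \eqref{ineq} is at most $e\,t(K)$.

Suppose that $\chi^J\neq\chi$ for some $J$. As $\Gamma_K$ is central, $J$ moves each of the
$n(\chi)$ conjugates of $\chi^{-1}$ under $\Gamma_K$. Thus $J$ interchanges at least $t(K)$
pairs of eigenspaces, and the left side of \eqref{ineq} is at least $e\,t(K)$. This is a
contradiction.
\eop

\noindent\textbf{Proof of Theorem 1.3.}
We use the notation of section 4, and suppose that no prime above $p$ ramifies in
$N/k_\infty$. Let $K$ be large and $\theta\in\Hom(U_K,\Zp)$ separating. By Lemma 4.1 (2)
and Proposition 5.1, $\zeta^\theta$ is real for all $\zeta$ of sufficiently high order.
Hence $\theta$ is real. By Lemma 4.1 (1), every element of $\Hom(U_K,\Zp)$ is real. Then
Proposition 4.2 shows that the primes above $p$ ramify, contrary to our supposition. The
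assertion on Corollary 1.2 is proved in the next section.
\eop

\section{Structure of $\X_S(k_\infty)$}

In this section, $S$ is a finite set of finite primes of $k$.

\head{Theorem 6.1.}
{\itshape
Assume one of the following conditions.

{\upshape(a)} $k$ is totally real, and some prime above $p$ does not belong to $S$.

{\upshape(b)} $S$ consists of tame primes, and the weak $p$-adic Schanuel conjecture holds.

\noindent
Let $\mathcal{G}$ be a quotient of an open subgroup of $\X_S(k_\infty)$, and
$I\subset\mathcal{G}$ the inertia group of a tame prime.

{\upshape(1)} If $\mathcal{G}$ is a non-abelian free pro-$p$ group or a non-solvable
Demushkin group, then $I$ is trivial.

{\upshape(2)} If $\mathcal{G}$ is residually free pro-$p$, then $I$ is central in
$\mathcal{G}$.
}

\head{Proof.}
The fixed field of an open subgroup of $\X_S(k_\infty)$ has the form $k'_\infty$ for a
finite extension $k'/k$, and $k'$ is totally real in case (a). So the assertion for free
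groups follows from Theorem 1.1 or Theorem 1.3, applied to $k'$.

Let $\mathcal{G}$ be a non-solvable Demushkin group, and suppose that $I\neq1$. We use the
following standard facts (see \cite[Chapter III]{NSW} and \cite{SZ}). The group
$\mathcal{G}$ is torsion-free, and its minimal number of generators $d(\mathcal{G})$ is at
least $3$. An open subgroup $\mathcal{G}'$ is a Demushkin group with
$d(\mathcal{G}')-2=[\mathcal{G}:\mathcal{G}'](d(\mathcal{G})-2)$. Subgroups of infinite
index are free.

Passing to an open subgroup, we may therefore suppose that $d(\mathcal{G})\geq4$, and $I$
remains non-trivial. Let $H$ be generated by a non-trivial element $x$ of $I$ and two
elements which do not commute. As $d(H)\leq3$, $H$ has infinite index, and so it is a
non-abelian free pro-$p$ group. Shusterman and Zalesskii \cite{SZ} proved that every
finitely generated subgroup of a non-solvable Demushkin group is a retract of an open
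subgroup. Thus $H$ is a quotient of an open subgroup of $\mathcal{G}$, and $x$ survives in
this quotient. This contradicts the assertion for free groups, and (1) is proved.

For (2), suppose that $x\in I$ and $g\in\mathcal{G}$ do not commute. Their commutator
survives in a free pro-$p$ quotient of $\mathcal{G}$. This quotient is non-abelian and $x$
survives in it, contrary to (1).
\eop

\noindent\textbf{Proof of Corollary 1.2.}
Let $S$ consist of tame primes. Suppose that $k$ is totally real, or that the weak $p$-adic
Schanuel conjecture holds. By Theorem 6.1, every non-abelian free pro-$p$ quotient of
$\X_S(k_\infty)$ is a quotient of $\X_\emptyset(k_\infty)$. This gives (1). The
abelianization of such a quotient has $\Zp$-rank at least $2$, which gives (2).
\eop

\noindent\textbf{Remark.}
The same argument applies to open subgroups. Let $k$ be totally real and $S$ a finite set
of tame primes. If some open subgroup of $\X_S(k_\infty)$ maps onto a non-abelian free
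pro-$p$ group, then Greenberg's conjecture fails for a totally real finite extension of
$k$.

\par\bigskip

When $S$ contains enough tame primes, we can decide completely whether $\X_S(k_\infty)$ is
free for a real abelian field.

\head{Corollary 6.2.}
{\itshape
Let $p$ be odd and $k$ totally real. Suppose that $S$ contains more than $[k:\Q]$ primes
whose absolute norms are congruent to $1$ modulo $p$. If $\X_S(k_\infty)$ is a free pro-$p$
group, then $S$ contains all primes above $p$. The converse holds if $k$ is abelian over
$\Q$.
}

\head{Proof.}
Let $S_0$ be the set of primes in $S$ with norm congruent to $1$ modulo $p$, and $F$ the
maximal abelian $p$-extension of $k$ unramified outside $S_0$. By class field theory, the
subgroup of $\Gal(F/k)$ generated by the inertia groups is the $p$-part of the cokernel of
\[ O_k^\times\to\prod_{\mathfrak{q}\in S_0}(O_k/\mathfrak{q})^\times. \]
The group $O_k^\times/(O_k^\times)^p$ has dimension $[k:\Q]-1$, so this subgroup is not
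cyclic. It is contained in $\Gal(F/F\cap k_\infty)$, which is a quotient of
$\X_S(k_\infty)$. Hence $\X_S(k_\infty)$ is not procyclic, and some tame prime has
non-trivial inertia group in it. The first assertion now follows from Theorem 6.1 (1). The
converse follows from Theorem A and the theorem of Ferrero--Washington \cite{FW}.
\eop

\noindent\textbf{Example 6.3.}
Let $p$ be odd, and let $S$ consist of $r\geq3$ rational primes $q$ with
$q\equiv1\pmod p$ and $q\not\equiv1\pmod{p^2}$. By \cite{IMO} (see also
\cite[Theorem 6.4]{It1}), $\X_S(\Q_\infty)^{\ab}$ has $\Zp$-rank $r-1$. Since
$\X_\emptyset(\Q_\infty)$ is trivial, $\Q_\infty$ has a $\Zp^{r-1}$-extension which is
unramified above $p$ and whose Galois group is generated by tame inertia groups. In
particular, Theorem 1.1 fails for the free pro-$p$ group of rank one, and ``central''
cannot be replaced by ``trivial'' in Theorem 6.1 (2). By Theorem 6.1 (1),
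$\X_S(\Q_\infty)$ maps onto no non-abelian free pro-$p$ group and onto no non-solvable
Demushkin group. On the other hand, $\X_{S\cup\{p\}}(\Q_\infty)$ is itself a non-abelian
free pro-$p$ group.

\begin{thebibliography}{99}

\bibitem{Bru} A.~Brumer, \textit{On the units of algebraic number fields},
Mathematika \textbf{14} (1967), 121--124.

\bibitem{Ems} M.~Emsalem, \textit{Sur les id\'eaux dont l'image par l'application d'Artin
dans une $\Zp$-extension est triviale}, J. Reine Angew. Math. \textbf{382} (1987),
181--198.

\bibitem{FW} B.~Ferrero and L.~C.~Washington, \textit{The Iwasawa invariant $\mu_p$
vanishes for abelian number fields}, Ann. of Math. \textbf{109} (1979), 377--395.

\bibitem{Fuj} S.~Fujii, \textit{On the depth of the relations of the maximal unramified
pro-$p$ Galois group over the cyclotomic $\Zp$-extension}, Acta Arith. \textbf{149} (2011),
101--110.

\bibitem{Gre} R.~Greenberg, \textit{On the Iwasawa invariants of totally real number
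fields}, Amer. J. Math. \textbf{98} (1976), 263--284.

\bibitem{It1} T.~Itoh, \textit{On tamely ramified Iwasawa modules for the cyclotomic
$\Zp$-extension of abelian fields}, Osaka J. Math. \textbf{51} (2014).

\bibitem{It2} T.~Itoh, \textit{On the structure of the Galois group of the maximal pro-$p$
extension with restricted ramification over the cyclotomic $\Zp$-extension},
arXiv:1810.10268.

\bibitem{IMO} T.~Itoh, Y.~Mizusawa and M.~Ozaki, \textit{On the $\Zp$-ranks of tamely
ramified Iwasawa modules}, Int. J. Number Theory \textbf{9} (2013), 1491--1503.

\bibitem{Iwa} K.~Iwasawa, \textit{Riemann--Hurwitz formula and $p$-adic Galois
representations for number fields}, T\^ohoku Math. J. \textbf{33} (1981), 263--288.

\bibitem{Jau} J.-F.~Jaulent, \textit{Sur l'ind\'ependance $l$-adique de nombres
alg\'ebriques}, J. Number Theory \textbf{20} (1985), 149--158.

\bibitem{Lub} A.~Lubotzky, \textit{Combinatorial group theory for pro-$p$ groups},
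J. Pure Appl. Algebra \textbf{25} (1982), 311--325.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \textit{Cohomology of number
fields}, second edition, Springer, 2008.

\bibitem{Oza} M.~Ozaki, \textit{Non-abelian Iwasawa theory of $\Zp$-extensions},
J. Reine Angew. Math. \textbf{602} (2007), 59--94.

\bibitem{Roy} D.~Roy, \textit{Matrices whose coefficients are linear forms in logarithms},
J. Number Theory \textbf{41} (1992), 22--47.

\bibitem{Shi} R.~Shimizu, \textit{The pro-$p$ anabelian geometry of number fields with a
complex prime}, arXiv:2612.29355.

\bibitem{SZ} M.~Shusterman and P.~Zalesskii, \textit{Virtual retraction and Howson's
theorem in pro-$p$ groups}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1501--1527.

\bibitem{Wal} M.~Waldschmidt, \textit{Transcendance et exponentielles en plusieurs
variables}, Invent. Math. \textbf{63} (1981), 97--127.

\bibitem{Yan} T.~Yanagisawa, \textit{On pseudo-null Iwasawa modules, restricted
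ramification, and Non-freeness Conjecture over CM-fields}, arXiv:2611.34038.

\end{thebibliography}

\end{document}
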